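# The physical inner product for constraints with structure functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Group averaging defines an inner product on the solutions of quantum constraints when the constraints generate a Lie group. We construct its replacement for first-class constraints with structure functions, to all orders in $\hbar$. The construction applies to finite-dimensional systems with a smooth reduced phase space that satisfy a Bohr–Sommerfeld condition. The inner product is positive definite, is determined up to a constant by the observables, and does not require a global choice of gauge.

---

In Dirac's quantization of a constrained system, the physical states are the solutions of equations $C_a\Psi=0$. They are rarely square integrable, and their inner product has to be supplied separately. In quantum gravity, this is known as the Hilbert space problem [Ku]. When the operators $C_a$ generate a Lie group, the inner product is obtained by averaging over the group [Hi, La, ALMMT], and Giulini and Marolf [GM] have proved a uniqueness theorem for it. The constraints of gravity instead satisfy relations
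$$[C_a,C_b]=i\hbar\sum_c F^c_{ab}C_c$$
whose coefficients are operators. The extension of group averaging to such constraints is one of the open problems in Marolf's survey [Ma].

Barvinsky and Krykhtin [BK] constructed a gauge-independent inner product for these systems at one loop. Batalin and Marnelius [BM] and Shvedov [Sh] gave formulas to all orders in the BRST formalism, but these are formal and, as far as we know, have not been proved to be positive. Positivity is delicate even for groups. Louko and Molgado [LM] found an indefinite example, and Marolf and Yu [MY], who recently proved positivity for free fields in de Sitter space above the threshold of convergence, found negative norms below it. The rigorous results known to us concern group actions, as in Gutt and Waldmann [GW], a single constraint or commuting constraints [SZ, VN], or particular models [LMP].

In this article, we solve the problem to all orders in $\hbar$ for regular systems with finitely many degrees of freedom. The constraints are semiclassical pseudodifferential operators, assembled into a Hermitian nilpotent BRST charge $Q$. We assume that the reduced phase space is a manifold, and we impose a Bohr–Sommerfeld condition, which is automatic if the gauge orbits are simply connected. We then construct a *rigging map* $\eta$, the analogue of the average over the group. It identifies test states modulo the constraints with solutions of the constraints, and it induces a positive definite inner product (Theorem 5.3). Observables have the correct adjoints, and this property determines the inner product up to a constant (Theorems 6.1 and 6.3).

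We also prove an explicit formula. If $\chi^1,\dots,\chi^k$ are gauge conditions and $\theta$ is a smoothed step function, then
$$(i/\hbar)^k\,[Q,\theta(\chi^1)]\cdots[Q,\theta(\chi^k)]$$
is an operator ordering of the Faddeev–Popov measure. Its matrix elements equal the physical inner product times the number of Gribov copies, counted with sign (Theorem 5.4). There are no corrections in $\hbar$, even for states concentrated on a Gribov horizon. Held and Maxfield [HM] describe this signed count for the single constraint of one-dimensional gravity. In the last section, we show that $\eta$ reduces to group averaging for unimodular Lie groups, and that without the Bohr–Sommerfeld condition two gauges free of Gribov copies may give inner products that are not proportional.

The proof has two ingredients. The first is a unitary version of the theorem of Sato, Kawai and Kashiwara [SKK] that a regular involutive system is microlocally a partial de Rham complex. The second is the above product of commutators. For $k=1$, it is the flux norm of Helffer and Sjöstrand (see [SZ]). Getzler and Pohorence [GP] use such products, in an operator version of Weil's Čech–de Rham formula, to glue gauge conditions in the Lagrangian formalism.

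Our results are asymptotic: all identities hold modulo $O(\hbar^\infty)$. We do not treat singular constraint surfaces, non-Hausdorff orbit spaces, or field theories.

## Convention

The parameter $\hbar$ ranges over a fixed subset of $(0,1]$ accumulating at $0$. A family is *tempered* if its norm is $O(\hbar^{-N})$ for some $N$. We denote by $\mathbb K$ the ring of tempered families of complex numbers modulo $O(\hbar^\infty)$, and write $\lambda\ge0$ if $\lambda\in\mathbb K$ has a nonnegative representative. Pairings are linear in the first argument, and commutators are graded.

## 1. Test states and microfunctions

This section recalls the facts from semiclassical analysis that we need (see Zworski [Z], Chapters 4, 8, 11 and 14), and solves the model constraints.

Let $X$ be a manifold of dimension $n$, let $L^2(X)$ be its space of square integrable half-densities, and let $M\subset T^*X$ be open. Let $\mathcal A$ be the sheaf on $M$ of classical semiclassical pseudodifferential operators modulo $O(\hbar^\infty)$. In coordinates, its sections are formal series $a_0+\hbar a_1+\cdots$ of smooth functions, with the Moyal product.

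The sheaf $\mathcal A$ is fine and has an involution $*$. A section is invertible where its principal symbol $a_0$ is nonzero. The principal symbol of $(i/\hbar)[a,b]$ is $H_{a_0}b_0$, where $H_{a_0}$ is the Hamiltonian vector field of $a_0$. We regard functions on $M$ as sections of $\mathcal A$ by means of a fixed quantization that is local, real, and sends $1$ to $1$.

A **test state** is a tempered family $u\in L^2(X)$, taken modulo $O(\hbar^\infty)$, such that $u=Au$ for some compactly supported section $A$ of $\mathcal A$. It has a compact wave front set $\operatorname{WF}(u)$. Let $\Phi(U)$ be the space of test states with wave front set in an open set $U$.

Germs of test states form the sheaf $\mathcal C$ of **microfunctions**. This is a sheaf of $\mathcal A$-modules, the support of a section is its wave front set, and $\Gamma_c(U,\mathcal C)=\Phi(U)$. The inner product of $L^2(X)$ induces a pairing
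$$\langle u,\Psi\rangle\in\mathbb K,\qquad u\in\Phi(U),\quad\Psi\in\mathcal C(U),$$
which vanishes if the wave front sets are disjoint. Taking $u=A^*A\Psi$, we see that $\Psi$ is determined by its pairings with test states.

Every germ of a symplectomorphism is quantized by a microlocally unitary Fourier integral operator. This operator induces isomorphisms of the sheaves $\mathcal A$ and $\mathcal C$ that respect principal symbols, involutions and pairings.

Let $n=k+m$, with $k\ge1$. Denote points of $T^*\mathbb R^k\times T^*\mathbb R^m$ by $(t,\tau,z)$, so that $\tau_a$ acts as $-i\hbar\,\partial/\partial t^a$. A **box** is an open set
$$U=B\times B'\times T,$$
where $B$ and $B'$ are products of bounded open intervals, $0\in B'$, and $T\subset T^*\mathbb R^m$. Define
$$E:\mathcal C(T)\to\mathcal C(U),\quad E\psi=1\otimes\psi,\qquad\qquad I:\Phi(U)\to\Phi(T),\quad Iu=\int u\,dt .$$
These maps commute with $\mathcal A(T)$, and $\langle u,E\psi\rangle=\langle Iu,\psi\rangle$.

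**Lemma 1.1.** *Let $\beta(t)=\beta_1(t^1)\cdots\beta_k(t^k)$ be a real function in $C_c^\infty(B)$ with $\int\beta_a=1$ for all $a$.*

1. *If $\psi\in\Phi(T)$ and $u\in\Phi(U)$, then $I(\beta E\psi)=\psi$ and $u-\beta EIu\in\sum_a\tau_a\Phi(U)$.*
2. *The map $E$ is a bijection from $\mathcal C(T)$ to the space of solutions in $\mathcal C(U)$ of the equations $\tau_a\Psi=0$.*

*Proof.* The first identity is clear. A test state in $\Phi(U)$ has a representative whose support in $t$ lies in a compact product of intervals in $B$ containing the support of $\beta$. On such functions, define
$$\Pi_au=\beta_a(t^a)\int u\,dt^a,\qquad G_au=\int_{-\infty}^{t^a}(u-\Pi_au)\,dt^a .$$
These operators preserve the support condition, are bounded on $L^2$ uniformly in $\hbar$, and commute with operators in the remaining variables. The state $\Pi_au$ is concentrated at $\tau_a=0$. Taking the Fourier transform in $t^a$ of the equation
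$$\tau_aG_au=-i\hbar(u-\Pi_au),$$
we see that $G_a$ creates no new frequency $\tau_a$ other than $0$. Thus $\Pi_a$ and $G_a$ preserve $\Phi(U)$, and part 1 follows from
$$u-\beta EIu=\frac i\hbar\sum_a\tau_aG_a\Pi_1\cdots\Pi_{a-1}u .$$

A solution $\Psi$ has wave front set in $\{\tau=0\}$. Hence $\operatorname{WF}(\beta\Psi)$ is proper over $T$, and $\psi=I(\beta\Psi)$ is defined in $\mathcal C(T)$. By part 1,
$$\langle u,\Psi\rangle=\langle\beta EIu,\Psi\rangle=\langle Iu,\psi\rangle=\langle u,E\psi\rangle$$
for all $u\in\Phi(U)$, so $\Psi=E\psi$. The identity $I(\beta E\psi)=\psi$ shows that $E$ is injective. ∎

## 2. Constraints with structure functions

Let $\Lambda$ be the exterior algebra on ghosts $c^1,\dots,c^k$. Put $b_a=\partial/\partial c^a$ and $\mathbf c=c^1\cdots c^k$. Let $\dagger$ be the antilinear anti-automorphism of $\Lambda$ that fixes each $c^a$, and define a pairing of $\Lambda$-valued states by
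$$(u\alpha,\Psi\alpha')=\langle u,\Psi\rangle\cdot\bigl(\text{coefficient of }\mathbf c\text{ in }\alpha'^\dagger\alpha\bigr).$$
This pairing is nondegenerate and Hermitian up to an overall sign, and $(u\mathbf c,\Psi)=\langle u,\Psi\rangle$.

The sheaf $\mathcal E=\mathcal A\otimes\operatorname{End}\Lambda$ is graded by ghost number. The adjoint $\dagger$ for the above pairing preserves the grading, extends $*$, and fixes $c^a$ and $b_a$. We call a section $W$ of $\mathcal E^0$ unitary if $W^\dagger W=1$.

**Definition 2.1.** A **BRST charge** is a section $Q\in\mathcal E^1(M)$ such that

- $Q^2=0$ and $Q^\dagger=Q$;
- the principal symbol of $Q$ is $\sum_a\phi_ac^a$, where the differentials $d\phi_a$ are linearly independent along $\Sigma=\{\phi_1=\dots=\phi_k=0\}$.

The quantum constraints $C_a\in\mathcal A(M)$ are defined by the action of $Q$ in ghost number zero:
$$Q\Psi=\sum_a(C_a\Psi)\,c^a .$$
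Since $Q-\sum_aC_ac^a$ is divisible by $\hbar$, the equation $Q^2=0$ gives relations $[C_a,C_b]=i\hbar\sum_cF^c_{ab}C_c$ with $F^c_{ab}\in\mathcal A(M)$. In particular, $\Sigma$ is coisotropic. The vector fields $H_a=H_{\phi_a}$ span and orient a foliation of $\Sigma$, whose leaves are the **gauge orbits**.

A **Dirac state** is a microfunction $\Psi$ such that $C_a\Psi=0$ for all $a$. Dirac states form a sheaf $\mathcal D$ supported on $\Sigma$. By Hermiticity, the image of $Q$ on test states in ghost number $k$ is $\mathcal N\mathbf c$, where
$$\mathcal N=\sum_aC_a^*\,\Phi(M).$$
We call the elements of $\mathcal N$ **null states**. They pair to zero with all Dirac states.

From now on, we assume that **the gauge orbits are the fibres of a surjective submersion $\pi:\Sigma\to R$ onto a Hausdorff manifold**, the reduced phase space. We do not assume that $\pi$ is proper, or that it has a section.

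The existence of $Q$ expresses the absence of anomalies. Independent first-class functions $\phi_a$ always have a real classical BRST charge, whose cohomology is the leafwise de Rham cohomology of $\Sigma$ ([HT], Chapters 9 and 11). If a Hermitian quantization of this charge is nilpotent to some order, the leading term of its square is a cocycle of degree $2$. When this cocycle is a coboundary, it may be removed by a Hermitian correction. By this standard argument, $Q$ exists whenever the second leafwise cohomology vanishes, for example when $\pi$ is a bundle with contractible fibres.

## 3. A unitary normal form

On a box, the model charge is $Q_0=\sum_a\tau_ac^a$. In this section, we show that every BRST charge is locally unitarily equivalent to it.

Represent sections of $\mathcal E$ over a box by symbols $\sum a_{IJ}(t,\tau,z)\,c^Ib_J$, with $\tau$ ordered to the right of $t$, and $b$ to the right of $c$. Right multiplication by $\tau_a$ is then pointwise multiplication, and
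$$[Q_0,-]=\delta-i\hbar d,\qquad \delta=\sum_a\tau_a\frac{\partial}{\partial b_a},\qquad d=\sum_ac^a\frac{\partial}{\partial t^a}.$$
Let $r$ be the map that sets $\tau$ and $b$ equal to zero. Its values are differential forms on $B$ depending on $z$ and $\hbar$, and
$$r[Q_0,A]=-i\hbar\,d(rA). \tag{3.1}$$

**Lemma 3.1.** *Let $U$ be a box.*

1. *Every $\delta$-closed symbol of ghost number $1$ on $U$ has the form $\alpha+\delta S$, where $\alpha=\sum_a\alpha_a(t,z)c^a$.*
2. *The complex $(\mathcal E(U),[Q_0,-])$ has no cohomology in negative degrees, and the inclusion of $\mathcal A(T)$ induces an isomorphism with its cohomology in degree $0$.*

*Proof.* The operator $\delta$ is the Koszul differential of the coordinates $\tau_a$ on the convex set $B'$. Hence the kernel of $r$ is acyclic for $\delta$, which proves part 1. This kernel is a bounded double complex, so it is also acyclic for $\delta-i\hbar d$. Thus $r$ is a quasi-isomorphism. Its target vanishes in negative degrees, and its cocycles of degree $0$ are the symbols independent of $t$. ∎

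**Proposition 3.2.** *Every point of $\Sigma$ has a neighbourhood $U$ with a symplectomorphism onto a box $B\times B'\times T$, and an isomorphism $F$ of the sheaves $\mathcal C\otimes\Lambda$ covering it, such that:*

1. *$\Sigma\cap U$ corresponds to $\{\tau=0\}$, the coordinates $t$ are positively oriented on the gauge orbits, and $\pi$ identifies $T$ with an open subset of $R$;*
2. *$F$ preserves the ghost number and the pairing, and conjugates $\mathcal E$ to $\mathcal E$;*
3. *$FQF^{-1}=Q_0$.*

*Proof.* Since $\Sigma$ is coisotropic, there are Darboux coordinates satisfying condition 1. After conjugation by a Fourier integral operator, we may work on a box.

If $W_0\in\mathcal E^0$ has unitary principal symbol, then $W_0(W_0^\dagger W_0)^{-1/2}$, defined by the binomial series, is unitary with the same principal symbol. Shrinking the box, write $\phi_a=\sum_bA_a^b\tau_b$, where $A$ is a real matrix with $\det A>0$. Let $W_0$ be $(\det A)^{-1/2}$ times the automorphism of $\Lambda$ that sends $c^b$ to $\sum_aA^b_ac^a$. This matrix is unitary, and it conjugates $\sum\tau_bc^b$ to $\sum\phi_ac^a$. We may therefore assume that
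$$Q=Q_0+\hbar^jY,\qquad Y^\dagger=Y,$$
with $j=1$. We now show how to increase $j$ by one. The equation $Q^2=0$ reads
$$[Q_0,Y]+\hbar^jY^2=0. \tag{3.2}$$

The principal symbol $Y_0$ is $\delta$-closed, so by Lemma 3.1 we may write $Y_0=\alpha+i\delta S$. On principal symbols of ghost number zero, $(\delta S)^\dagger=-\delta(S^\dagger)$. Taking Hermitian parts, we may assume that $\alpha$ is real and $S$ is Hermitian. Lift $S$ to a Hermitian section of $\mathcal E^0$. Then
$$e^{i\hbar^jS}Qe^{-i\hbar^jS}=Q_0+\hbar^j\alpha+O(\hbar^{j+1}).$$

We may thus suppose that $Y_0=\alpha$. Then $Y^2=O(\hbar)$, since $\alpha^2=0$. Applying $r$ to (3.2) and using (3.1), we find $d\alpha=0$. Hence $\alpha=df$ for a real function $f(t,z)$.

If $j>1$, let $V=\exp(i\hbar^{j-1}f)\in\mathcal A$. If $j=1$, let $V$ be a unitary section of $\mathcal A$ with principal symbol $e^{if}$. In both cases,
$$VQ_0V^{-1}=Q_0-\hbar^jdf+O(\hbar^{j+1}),\qquad VYV^{-1}=Y+O(\hbar).$$
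Thus $VQV^{-1}=Q_0+O(\hbar^{j+1})$. The unitary used at the $j$th step equals $1+O(\hbar^{j-1})$, and no further shrinking of the box is needed, so the product of these unitaries converges as a formal series. ∎

We call these data a **chart**, and label a chart by its transversal $T$. By Lemma 1.1, a Dirac state $\Psi$ on $U$ and a test state $u\in\Phi(U)$ have reduced wave functions $\Psi_T\in\mathcal C(T)$ and $u_T\in\Phi(T)$, defined by
$$F\Psi=E\Psi_T,\qquad u_T\,\mathbf c=I\,F(u\mathbf c).$$
Since $F$ preserves the pairing,
$$\langle u,\Psi\rangle=\langle u_T,\Psi_T\rangle. \tag{3.3}$$

Applying Lemma 1.1 to smaller boxes, we see that on $\Sigma\cap U$ the sheaf $\mathcal D$ is the inverse image of the sheaf of microfunctions on $T$. In particular, $\mathcal D$ is locally constant along each gauge orbit.

**Definition 3.3.** The charge $Q$ satisfies the **Bohr–Sommerfeld condition** if the restriction of $\mathcal D$ to each gauge orbit has trivial monodromy.

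This condition holds whenever the gauge orbits are simply connected.

## 4. Local gauge conditions

Each chart gives a candidate $\langle\Psi_T,\Psi'_T\rangle$ for the inner product. To compare these candidates, we express them by a formula that makes no reference to a chart.

Let $\partial=(i/\hbar)[Q,-]$. This is a derivation of $\mathcal E[\hbar^{-1}]$ of square zero. A **step of width $\varepsilon$** is a smooth real function $\theta$ equal to $0$ near $(-\infty,-\varepsilon]$ and to $1$ near $[\varepsilon,\infty)$. Given an open set $N\subset M$ and a smooth map $\chi:N\to\mathbb R^k$, define $K_\chi\in\mathcal A(N)$ by
$$K_\chi\,\mathbf c=\partial\theta(\chi^1)\cdots\partial\theta(\chi^k). \tag{4.1}$$
Its principal symbol is the smoothed Faddeev–Popov measure
$$\det(H_a\chi^b)\prod_b\theta'(\chi^b).$$
The structure functions enter its lower-order terms through $Q$. We write $|\chi|=\max_a|\chi^a|$.

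**Lemma 4.1.** *For $1\le a\le k$, let $Z^a\subset N$ be closed, and let $\theta^a,\tilde\theta^a\in\mathcal E^0(N)$ be equal outside $Z^a$ to the same locally constant scalar. Let $\Psi$ and $\Psi'$ be Dirac states on $N$, with $\operatorname{WF}(\Psi)\cap Z^1\cap\dots\cap Z^k$ compact. Then*
$$(\partial\theta^1\cdots\partial\theta^k\,\Psi,\Psi')=(\partial\tilde\theta^1\cdots\partial\tilde\theta^k\,\Psi,\Psi').$$

*Proof.* Change the factors one at a time. At the $a$th step, the difference is $\pm\partial A$, where
$$A=\partial\tilde\theta^1\cdots\partial\tilde\theta^{a-1}\,(\theta^a-\tilde\theta^a)\,\partial\theta^{a+1}\cdots\partial\theta^k .$$
The support of $A$ lies in $Z^1\cap\dots\cap Z^k$, so $A\Psi$ is a test state. Since $Q\Psi=Q\Psi'=0$,
$$((\partial A)\Psi,\Psi')=\frac i\hbar(QA\Psi,\Psi')=\frac i\hbar(A\Psi,Q\Psi')=0. \qquad ∎$$

**Proposition 4.2.** *Let $p\in\Sigma$ lie in the domain $U$ of a chart $T$, and let $z=\pi(p)$. Let $\chi$ be defined near $p$, with $\chi(p)=0$ and $\det(H_a\chi^b)(p)\ne0$. Let $N$ be a neighbourhood of $p$ whose closure is compact in $U$ and in the domain of $\chi$, and contains no other zero of $\chi$ on the orbit of $p$.*

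*For every sufficiently small $\varepsilon$, there is a neighbourhood $T_\varepsilon$ of $z$ with the following property. If $K_\chi$ is formed on $N$ with a step of width $\varepsilon$, and $\Psi,\Psi'$ are Dirac states on $U$ with $\Psi_T\in\Phi(T_\varepsilon)$, then $K_\chi\Psi$ is a test state, and*
$$\langle K_\chi\Psi,\Psi'\rangle=\operatorname{sgn}\det(H_a\chi^b)(p)\cdot\langle\Psi_T,\Psi'_T\rangle .$$

*Proof.* Put $\chi_0(t)=\chi(t,0,z)$. Choose a small cube $B_1$ around $t(p)$ such that $\overline{B}_1\times\{0\}\times\{z\}\subset N$ and $\chi_0$ is an embedding on $\overline{B}_1$. Take $\varepsilon$ so small that $\chi_0(B_1)$ contains $[-2\varepsilon,2\varepsilon]^k$.

As $\varepsilon$ and $T_\varepsilon$ shrink, the set of points of $\overline N\cap\pi^{-1}(\overline T_\varepsilon)$ where $|\chi|\le\varepsilon$ shrinks to $p$. We may thus assume that $K_\chi\Psi$ is a test state with wave front set in $B_1\times\{0\}\times T_\varepsilon$. We compute on a box $B_1\times B_1'\times T_\varepsilon\subset N$, with $B'_1$ and $T_\varepsilon$ so small that $|\chi-\chi_0|<\varepsilon$ on it.

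Outside $Z^a=\{|\chi_0^a|\le2\varepsilon\}$, the operators $F\theta(\chi^a)F^{-1}$ and $\theta(\chi^a_0)$ are locally equal to the same constant, $0$ or $1$. By Lemma 4.1, we may replace the first by the second. Since $\theta(\chi_0^a)$ depends only on $t$, the product (4.1) for $Q_0$ becomes exactly
$$d\theta(\chi_0^1)\cdots d\theta(\chi_0^k)=\gamma(t)\,\mathbf c ,$$
where $\gamma\in C^\infty_c(B_1)$. By a change of variables, $\int\gamma\,dt$ is the sign of the Jacobian of $\chi_0$. This is the sign in the statement, because the coordinates $t$ are positively oriented. Finally,
$$\langle\gamma E\Psi_T,E\Psi'_T\rangle=\int\gamma\,dt\cdot\langle\Psi_T,\Psi'_T\rangle. \qquad ∎$$

**Corollary 4.3.** *Suppose that the domains of two charts $T$ and $T'$ contain $p\in\Sigma$. If $\Psi$ and $\Psi'$ are Dirac states on $M$, and $\operatorname{WF}(\Psi)$ lies over a sufficiently small compact neighbourhood of $\pi(p)$, then*
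$$\langle\Psi_T,\Psi'_T\rangle=\langle\Psi_{T'},\Psi'_{T'}\rangle .$$

*Proof.* Apply Proposition 4.2 in both charts, with the same $\chi$, $N$ and step. ∎

## 5. The rigging map

In this section and the next, we assume that $Q$ satisfies the Bohr–Sommerfeld condition. Let $\mathcal H=\pi_*\mathcal D$. The space of **physical states** is
$$\mathcal H_{\rm ph}=\Gamma_c(R,\mathcal H).$$
Its elements are the Dirac states on $M$ whose wave front set lies over a compact subset of $R$. By the support of a physical state, we mean its support in $R$.

**Lemma 5.1.** *For every chart, $\Psi\mapsto\Psi_T$ is an isomorphism from $\mathcal H|_T$ to the sheaf of microfunctions on $T$.*

*Proof.* The map is injective because the orbits are connected. Let $\psi$ be a microfunction on an open set $V\subset T$, and let $q\in\pi^{-1}(V)$. Join the chart to $q$ by a path in the orbit of $q$, and transport the germ of $F^{-1}E\psi$ along it. By the Bohr–Sommerfeld condition, the result is independent of the path. A finite chain of charts covering the path also transports $\psi$ to all points near $q$. Hence the germs so obtained form a section of $\mathcal D$ over $\pi^{-1}(V)$. ∎

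A compactly supported section $a\in\mathcal A(T)$ therefore acts on $\mathcal H|_T$. Since $R$ is Hausdorff, this action extends by zero to an endomorphism of the sheaf $\mathcal H$.

These endomorphisms provide partitions of unity. Given a compact set $S\subset R$, choose such sections $a_1,\dots,a_l$, with arbitrarily small supports, so that the interiors of the sets where $a_j=1$ cover $S$. The endomorphisms
$$P_j=a_j(1-a_{j-1})\cdots(1-a_1)$$
then sum to the identity near $S$.

**Lemma 5.2.** *For each chart $T$, let $\lambda_T$ be a linear map from $\Gamma_c(T,\mathcal H)$ to a fixed vector space. Suppose that whenever the domains of $T$ and $T'$ contain a point $p\in\Sigma$, the maps $\lambda_T$ and $\lambda_{T'}$ agree on states supported near $\pi(p)$. Then the maps $\lambda_T$ have a unique common linear extension to $\mathcal H_{\rm ph}$.*

*Proof.* Let $z\in T\cap T'$. The two charts are joined by a finite chain of charts along the orbit $\pi^{-1}(z)$, so $\lambda_T=\lambda_{T'}$ on states supported near $z$. By a partition of unity, they agree on $\Gamma_c(T\cap T',\mathcal H)$.

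Put $\lambda(\Psi)=\sum_j\lambda_{T_j}(P_j\Psi)$, where $P_j$ is a partition of unity near the support of $\Psi$, subordinate to charts $T_j$. For a second partition $P'_i$, both expressions equal $\sum_{i,j}\lambda_{T_j}(P_jP'_i\Psi)$. Thus $\lambda$ is well defined and linear. It extends each $\lambda_T$, and any extension is given by this formula. ∎

We can now construct the physical inner product.

**Theorem 5.3.** *There is a unique sesquilinear form $\langle-,-\rangle_{\rm ph}$ on $\mathcal H_{\rm ph}$, with values in $\mathbb K$, such that*
$$\langle\Psi,\Psi'\rangle_{\rm ph}=\langle\Psi_T,\Psi'_T\rangle \tag{5.1}$$
*for every chart $T$ containing the support of $\Psi$. It has the following properties.*

1. *It is Hermitian and positive definite: $\langle\Psi,\Psi\rangle_{\rm ph}\ge0$, with equality only if $\Psi=0$.*
2. *There is a unique linear map $\eta:\Phi(M)\to\mathcal H_{\rm ph}$ such that*
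$$\langle\eta u,\Psi\rangle_{\rm ph}=\langle u,\Psi\rangle\qquad\text{for all }\Psi\in\mathcal H_{\rm ph}. \tag{5.2}$$
3. *The map $\eta$ induces an isomorphism $\Phi(M)/\mathcal N\cong\mathcal H_{\rm ph}$.*

*In particular, $\langle u,\eta u\rangle\ge0$ for every test state $u$, with equality exactly when $u$ is null.*

*Proof.* For fixed $\Psi'$, the maps $\Psi\mapsto\langle\Psi_T,\Psi'_T\rangle$ satisfy the hypothesis of Lemma 5.2, by Corollary 4.3. This proves existence and uniqueness. States with disjoint supports are orthogonal.

If $\Psi$ is supported in $T$, choose a compactly supported $a\in\mathcal A(T)$ equal to $1$ near its support. Then
$$\langle\Psi',\Psi\rangle_{\rm ph}=\langle a\Psi',\Psi\rangle_{\rm ph}=\overline{\langle\Psi_T,\Psi'_T\rangle}.$$
By a partition of unity, the form is Hermitian. It follows from (5.1) that the adjoint of a compactly supported $a\in\mathcal A(T)$ is $a^*$.

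To prove positivity, let $V$ be a relatively compact open subset of $T$. Choose a real function $f\in C_c^\infty(T)$ equal to $\pi/2$ on $V$. Let $a_0=\sin f$ and $e_0=\cos f$, regarded as sections of $\mathcal A(T)$, and put
$$w=a_0^*a_0+e_0^*e_0=1+O(\hbar),\qquad a=a_0w^{-1/2},\qquad e=e_0w^{-1/2}.$$
Then $a$ and $e-1$ have compact support, $e$ vanishes on $V$, and $a^*a+e^*e=1$. Hence
$$\langle\Psi,\Psi\rangle_{\rm ph}=\|(a\Psi)_T\|^2+\langle e\Psi,e\Psi\rangle_{\rm ph},$$
and the support of $e\Psi$ lies in $\operatorname{supp}\Psi\setminus V$. Cover $\operatorname{supp}\Psi$ by finitely many such sets $V_1,\dots,V_l$ and iterate. We obtain $e_l\cdots e_1\Psi=0$ and
$$\langle\Psi,\Psi\rangle_{\rm ph}=\sum_{j=1}^l\bigl\|(a_je_{j-1}\cdots e_1\Psi)_{T_j}\bigr\|^2 .$$
This sum is nonnegative. If it vanishes, then each $a_je_{j-1}\cdots e_1\Psi$ vanishes. The identities $a_j^*a_j+e_j^*e_j=1$ then show, by descending induction on $j$, that $e_{j-1}\cdots e_1\Psi=0$. For $j=1$ this says that $\Psi=0$, proving part 1.

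Every test state is a finite sum of test states whose wave front set either misses $\Sigma$ or lies in the domain of a chart. In the first case, $\eta u=0$ satisfies (5.2). In the second, (3.3) shows that (5.2) is satisfied by the physical state supported in $T$ with
$$(\eta u)_T=u_T .$$
By part 1, equation (5.2) determines $\eta u$, so $\eta$ is well defined and linear. It vanishes on $\mathcal N$.

It remains to construct an inverse. For $\Psi$ supported in a chart $T$ with domain $U$, let $\sigma_T\Psi$ be the class modulo $\mathcal N$ of the test state $v$ defined by
$$F(v\mathbf c)=\beta E\Psi_T\,\mathbf c .$$
By Lemma 1.1, $\eta v=\Psi$, and $\sigma_T(\eta u)$ is the class of $u$ for every $u\in\Phi(U)$. In particular, $\sigma_T$ is independent of $\beta$.

Suppose that the domains $U$ and $U'$ of two charts contain $p$, and that $\Psi$ is supported near $\pi(p)$. Taking $\beta$ concentrated near $t(p)$, we may arrange that $v\in\Phi(U\cap U')$. Then both $\sigma_T\Psi$ and $\sigma_{T'}\Psi$ equal the class of $v$. By Lemma 5.2, the maps $\sigma_T$ extend to a map $\sigma$ on $\mathcal H_{\rm ph}$, and $\eta\sigma=1$.

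We have seen that $\sigma\eta u$ is the class of $u$ when $u$ lies in a chart. If $\operatorname{WF}(u)$ misses $\Sigma$, then $L=\sum_aC_a^*C_a$ is invertible near $\operatorname{WF}(u)$, and $u=\sum_aC_a^*(C_aL^{-1}u)$ is null. Hence $\sigma\eta=1$ on $\Phi(M)/\mathcal N$. ∎

We next allow gauge conditions with Gribov copies. Let $V\subset R$ be a connected open set. A **gauge condition over $V$** is a smooth map $\chi:N\to\mathbb R^k$, defined on an open subset of $M$, such that
$$\{q\in N\cap\pi^{-1}(V):|\chi(q)|\le1\}$$
is proper over $V$. We do not require the Faddeev–Popov determinant to be nonzero.

For $z\in V$, the restriction of $\chi$ to $N\cap\pi^{-1}(z)$ is proper over the cube $(-1,1)^k$. Its degree $\deg\chi$ is the number of preimages of a regular value, counted with the sign of $\det(H_a\chi^b)$. By properness and the implicit function theorem, it is independent of $z$.

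**Theorem 5.4.** *Let $\chi$ be a gauge condition over $V$, and form $K_\chi$ with a step of width $1$. If $\Psi$ and $\Psi'$ are physical states and $\Psi$ is supported in $V$, then $K_\chi\Psi$ is a test state, and*
$$\langle K_\chi\Psi,\Psi'\rangle=\deg\chi\cdot\langle\Psi,\Psi'\rangle_{\rm ph}.$$
*Equivalently, $\eta K_\chi\Psi=\deg\chi\cdot\Psi$.*

*Proof.* The wave front set of $K_\chi\Psi$ is compact by properness. By a partition of unity, it suffices to prove the formula for states supported near a given point $z\in V$.

By Sard's theorem, there is a regular value $s\in(-1,1)^k$ of $\chi$ on $N\cap\pi^{-1}(z)$. Its preimage is a finite set $\{p_1,\dots,p_l\}$. By Lemma 4.1, with $Z^a=\{|\chi^a|\le1\}$, we may replace $\theta(\chi^a)$ by $\theta_\varepsilon(\chi^a-s^a)$, where $\theta_\varepsilon$ is a step of small width $\varepsilon$.

Choose disjoint neighbourhoods $N_i$ of the points $p_i$, as in Proposition 4.2 for the map $\chi-s$. By properness, if $\varepsilon$ and the support of $\Psi$ are small enough, the points of $N\cap\operatorname{WF}(\Psi)$ where $|\chi-s|\le\varepsilon$ lie in the union of the $N_i$. By Proposition 4.2 and (5.1), the contribution of $N_i$ is
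$$\operatorname{sgn}\det(H_a\chi^b)(p_i)\cdot\langle\Psi,\Psi'\rangle_{\rm ph}.$$
The sum of these signs is $\deg\chi$. ∎

Every point of $R$ has a neighbourhood over which there is a gauge condition of degree $1$. Choosing such gauge conditions $\chi_j$ and a subordinate partition of unity, we obtain the formula
$$\langle\Psi,\Psi'\rangle_{\rm ph}=\sum_j\langle K_{\chi_j}P_j\Psi,\Psi'\rangle ,$$
whether or not there is a global gauge.

## 6. Observables

An **observable** is a section $O\in\mathcal E^0(M)$ that commutes with $Q$. Its adjoint $O^\dagger$ is again an observable. Let $O_0$ and $O_k$ be its components in ghost numbers $0$ and $k$. The first preserves $\mathcal H_{\rm ph}$, the second preserves $\mathcal N$, and $(O^\dagger)_0=O_k^*$.

**Theorem 6.1.** *For every observable, $\eta\,O_k=O_0\,\eta$, and*
$$\langle O_0\Psi,\Psi'\rangle_{\rm ph}=\langle\Psi,(O^\dagger)_0\Psi'\rangle_{\rm ph}.$$

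*Proof.* In a chart, Lemma 3.1 gives $FOF^{-1}=a+[Q_0,S]$, with $a\in\mathcal A(T)$ and $S$ of ghost number $-1$. The commutator annihilates Dirac states. In ghost number $k$ it equals $Q_0S$, whose image is annihilated by $I$. Hence $(O_0\Psi)_T=a\Psi_T$ and $(O_ku)_T=au_T$.

This proves the first identity for test states in a chart. Both sides vanish on test states whose wave front set misses $\Sigma$, so it holds in general. Writing $\Psi=\eta u$, we obtain
$$\langle O_0\Psi,\Psi'\rangle_{\rm ph}=\langle O_ku,\Psi'\rangle=\langle u,(O^\dagger)_0\Psi'\rangle=\langle\Psi,(O^\dagger)_0\Psi'\rangle_{\rm ph}. \qquad ∎$$

**Lemma 6.2.** *Every compactly supported $a\in\mathcal A(T)$ acts on $\mathcal H_{\rm ph}$ as $O_0$ for some observable $O$.*

*Proof.* Consider the cohomology sheaves of $(\mathcal E,[Q,-])$. Where $\phi_j\ne0$, the cocycle $[Q,\phi_j^{-1}b_j]=1+O(\hbar)$ is invertible, so all cohomology vanishes off $\Sigma$. By Lemma 3.1, the cohomology vanishes everywhere in negative degrees. In a chart, the cohomology sheaf $\mathcal O$ in degree $0$ is the inverse image on $\Sigma$ of the sheaf $\mathcal A$ on $T$.

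Thus $\mathcal O$ is locally constant along orbits. It acts faithfully on $\mathcal D$, since a nonzero symbol acts nontrivially on some coherent state. Transport $a$ along a path in an orbit to a point $q$. The resulting germ of $\mathcal O$ acts on $\mathcal D$ near $q$ by the endomorphism $a$ of $\mathcal H$, so it is independent of the path. Extending by zero, we obtain a global section of $\mathcal O$.

The sheaf of coboundaries of degree $0$ has the finite resolution $\mathcal E^{-k}\to\dots\to\mathcal E^{-1}$ by fine sheaves, so its first cohomology vanishes. Our section of $\mathcal O$ therefore lifts to a cocycle in $\mathcal E^0(M)$. ∎

Call a sesquilinear form $\mathsf B$ on $\Phi(M)$ **tempered** if, for each compact subset of $M$, there is a tempered family of bounded operators $L$ on $L^2(X)$ such that $\mathsf B(u,v)=\langle Lu,v\rangle$ for test states with wave front set in that subset. The next theorem is the analogue for structure functions of the uniqueness theorem of Giulini and Marolf [GM].

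**Theorem 6.3.** *Suppose that $R$ is connected. Let $\mathsf B$ be a tempered form that vanishes when either argument is null and satisfies*
$$\mathsf B(O_ku,v)=\mathsf B(u,(O^\dagger)_kv)$$
*for all observables $O$. Then $\mathsf B(u,v)=\lambda\,\langle\eta u,\eta v\rangle_{\rm ph}$ for some $\lambda\in\mathbb K$.*

*Proof.* By Theorem 5.3, $\mathsf B$ descends to $\mathcal H_{\rm ph}$. By Theorem 6.1 and Lemma 6.2,
$$\mathsf B(a\Psi,\Psi')=\mathsf B(\Psi,a^*\Psi') \tag{6.1}$$
for every compactly supported $a\in\mathcal A(T)$. In particular, $\mathsf B$ vanishes on states with disjoint supports.

Fix $z\in T$ and a relatively compact neighbourhood $T_0$ of $z$. On $\Phi(T_0)$, the form $\mathsf B$ is represented by a tempered family of operators $L$ on $L^2(\mathbb R^m)$. After multiplying $L$ on both sides by compactly supported cutoffs, we may assume that its Schwartz kernel $\ell(y,y')$ is a test state.

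Let $w$ be one of the operators $y^j$ or $-i\hbar\,\partial/\partial y^j$, and let $A,A'\in\mathcal A(T_0)$ have compact support. Apply (6.1), with $a$ a cutoff of $w$, to families of vectors that nearly attain the norm of $A'[L,w]A$. We find that this norm is $O(\hbar^\infty)$. Inserting a further cutoff gives the same bound in the Hilbert–Schmidt norm. Hence, microlocally near the point corresponding to $(z,z)$,
$$(y^j-y'^j)\,\ell=0,\qquad\Bigl(\frac{\partial}{\partial y^j}+\frac{\partial}{\partial y'^j}\Bigr)\ell=0 .$$

After a Fourier transform in $y-y'$, these are the equations of Lemma 1.1, with $2m$ constraints and no transverse variables. Thus $\ell=\lambda_z\,\delta(y-y')$ near this point, for some $\lambda_z\in\mathbb K$. In other words, $\mathsf B=\lambda_z\langle-,-\rangle_{\rm ph}$ on states supported near $z$. Testing on states of norm $1$ shows that $\lambda_z$ is locally constant, hence constant. A partition of unity completes the proof. ∎

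## 7. Group averaging and monodromy

We first check that $\eta$ extends group averaging. Let $G$ be a connected unimodular Lie group, with a basis $\xi_1,\dots,\xi_k$ of its Lie algebra and the associated Haar measure $dg$. For each $\hbar$, let $\rho$ be a unitary representation of $G$ on $L^2(X)$, with
$$\rho(\exp s\xi_a)=\exp(isC_a/\hbar).$$
Suppose that the $C_a$ define sections of $\mathcal A$, and that $\rho$ quantizes a free and proper action on $M$, with Egorov's theorem holding smoothly and locally uniformly in $g$. Let $Q$ be $-i\hbar$ times the Chevalley–Eilenberg differential of $\rho$. This is a BRST charge, with $R=\Sigma/G$.

**Proposition 7.1.** *The charge $Q$ satisfies the Bohr–Sommerfeld condition, and*
$$\eta u=\int_G\rho(g)u\,dg .$$

*Proof.* Differentiating in $g$ shows that a Dirac state defined near $p$ satisfies $\rho(g)\Psi=\Psi$ near $p$, for $g$ near the identity. Since $G$ acts freely, the germs $\rho(g)\Psi$ form a section of $\mathcal D$ along the whole orbit. This proves the Bohr–Sommerfeld condition, and shows that global Dirac states are invariant.

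By properness, the integral defines a microfunction $\eta_Gu$. By the left and right invariance of $dg$, this is a Dirac state, and $\eta_G$ vanishes on $\mathcal N$. By Theorems 5.3 and 5.4, it suffices to prove that $\eta_GK_\chi\Psi=\Psi$ when $\chi$ is as in Proposition 4.2, with positive determinant, and $\Psi$ is supported near $\pi(p)$. Both sides are Dirac states supported near $\pi(p)$, so it is enough to compare them near $p$. Only a small neighbourhood of the identity of $G$ contributes there.

Put $\theta^a_g=\rho(g)\theta(\chi^a)\rho(g)^{-1}$, and let $d_G$ be the de Rham differential of $G$. By (4.1),
$$\rho(g)K_\chi\rho(g)^{-1}\,dg=d_G\theta^1_g\wedge\dots\wedge d_G\theta^k_g .$$
On a sufficiently small neighbourhood of $p$, the operator $\theta_g^a$ and the scalar $\theta(\chi^a(g^{-1}p))$ are the same constant when $|\chi^a(g^{-1}p)|>2\varepsilon$. As in Lemma 4.1, replacing the first by the second changes the integrand by the differential of a compactly supported form. By Stokes's theorem and a change of variables, the integral equals $1$. Applying it to the invariant state $\Psi$ gives the result. ∎

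Finally, we show that the Bohr–Sommerfeld condition cannot be dropped. Let $X=(\mathbb R/2\pi\mathbb Z)^2$, with coordinates $(t,y)$, and let $\hbar^{-1}$ range over the positive integers. Put $p_y=-i\hbar\,\partial/\partial y$, and consider the single constraint
$$C=\tau+\hbar(p_y^2-1),\qquad Q=Cc^1 .$$
The gauge orbits are the circles parametrized by $t$, the reduced phase space is $T^*S^1$, and the monodromy is $\exp(-2\pi i(p_y^2-1))$. The functions $\Psi_\pm=e^{\pm iy/\hbar}$ are exact solutions of the constraint, with compact wave front sets.

For an integer $j$, let $\chi_j=t-jy$, defined where this angle lies in $(-2,2)$. This is a gauge condition over all of $R$, and its zero set meets every orbit exactly once, transversally and with positive sign.

**Proposition 7.2.** *We have*
$$\langle K_{\chi_j}\Psi_\pm,\Psi_\pm\rangle=2\pi(1\mp2j\hbar).$$
*Hence the forms defined by the gauge conditions $\chi_0$ and $\chi_1$ are not proportional.*

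*Proof.* By (4.1),
$$K_{\chi_j}=\frac i\hbar[C,\theta(\chi_j)]=\theta'(\chi_j)-j\hbar\bigl(p_y\,\theta'(\chi_j)+\theta'(\chi_j)\,p_y\bigr).$$
The result follows from $p_y\Psi_\pm=\pm\Psi_\pm$ and $\int_X\theta'(\chi_j)\,dt\,dy=2\pi$. ∎
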